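# FELT: a Far-field ELasTic layer that provably improves finite-range predictions of slow glassy dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph neural networks such as BOTAN predict the propensity for motion in glass-forming liquids from the structure within a distance $R$ of each particle. We propose an output layer, FELT, that adds to any trained model a term built from the net force on the surrounding region. For the Kob–Andersen mixture, without a harmonic approximation, we prove that this term is uncorrelated with every predictor of range $R$. It raises the squared Pearson coefficient by at least $c/R$, averaged over times between $t$ and $2t$, whenever particles stay caged over this interval and $t\ge CR^3$. This holds for Langevin dynamics with any positive friction, and for Newtonian dynamics if the initial velocities are forgotten in a precise sense. In a harmonic glass, $1/R$ is the exact order of the smallest error of finite-range models. This remains true if they are given the inherent structure and, for anisotropic cages, the distance to the cage center. FELT reduces that error to $O(R^{-2})$, or to zero with a nonlinear readout. All results are analytical, and no benchmark scores are reported.

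## I. Introduction

A liquid approaching the glass transition slows down by many orders of magnitude while its structure hardly changes, and its motion becomes heterogeneous in space [1]. The part of this heterogeneity that is fixed by the structure is measured by the propensity, the displacement of a particle averaged over runs that share an initial configuration [2].

Machine learning has made the propensity increasingly predictable. The graph neural network (GNN) of Bapst *et al.* [3] was followed by regression on averaged descriptors [4] and by BOTAN, which also learns the changes of pair distances [5]. Later advances include equivariant and geometry-enhanced GNNs [6,7], inherent-structure inputs [6,8,9], and regression on the cage state and the distance to the cage center [10]. Many of these models are compared in Ref. [11].

Shiba *et al.* [5] observed that the errors of the earlier GNN follow collective displacement fields, and suggested that elastic fluctuations limit its accuracy. Two questions remain. Can better training targets or larger networks remove this error? If not, what must be added? To our knowledge, all comparisons between propensity predictors so far are numerical, so they cannot answer these questions for an entire class of models.

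In this article, we propose a "Far-field ELasTic layer (FELT)" and prove that, in a deeply caged liquid, it improves on every predictor of a given range, including the optimal one. The idea is that a thermal long-wavelength strain shifts a whole neighborhood rigidly. Relative positions inside the neighborhood do not reveal the shift, but it contributes to the displacement when it relaxes.

Several ingredients are borrowed. Testing a system against a slowly varying shift is the idea of the Bogoliubov–Mermin inequality [12], applied to glasses by Szamel and Flenner [13], who also measured long-range displacement correlations [14]. Zero-mean functions of the forces are known as control variates [15], and long-range layers are used in interatomic potentials [16]. Guarantees for local approximations exist for spin dynamics [17], and a locality bound for GNNs exists for power grids [18]. Our contribution is the guaranteed gain for the propensity of an anharmonic liquid, and its sharp counterpart in a harmonic glass.

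## II. Machine learning model

We tag a particle of type A and label it 1. Averages for this particle equal averages over all type-A particles. The *local data* are the species and relative positions $\mathbf r_j-\mathbf r_1$ of the particles within distance $R$ of it. A *predictor of range $R$* is any square-integrable function $f$ of the local data.

A GNN with $n$ message-passing cycles on edges shorter than $r_e$ has range $nr_e$. The class therefore contains BOTAN and the models of Refs. [3,4,6,7] applied to thermal configurations, whatever their width and training. We take $R\ge2.5$, so that the force $\mathbf F_1$ is a function of the local data.

Let $\chi$ be a smooth radial function with $0\le\chi\le1$ and $|\nabla\chi|\le2/R$, equal to 1 up to distance $R$ and to 0 beyond $2R$. With $\chi_j=\chi(\mathbf r_j-\mathbf r_1)$ and temperature $T$, define

$$\mathbf W=\sum_j\left(\chi_j\mathbf F_j+T\nabla\chi_j\right).\tag{1}$$

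This is the generalized force conjugate to a rigid shift of the neighborhood. It consists of two convolutions with fixed kernels. FELT outputs

$$\hat S=f+\mathbf d\cdot\mathbf W,\tag{2}$$

where $f$ is the original prediction and $\mathbf d$ is a vector decoded from the local data. For the liquid we need only the simplest choice, $\mathbf d=a\mathbf F_1$, which has one parameter:

$$\hat S=f+a\psi,\qquad \psi=\mathbf F_1\cdot\mathbf W.\tag{3}$$

## III. System details

We consider the three-dimensional 80:20 Kob–Andersen mixture [19] at density 1.2, with unit masses. The pair potential $U$ is the force-shifted Lennard-Jones potential of Ref. [5], whose cutoffs are at most 2.5. The periodic box has side $L>4R$. The positions $x=(\mathbf r_j)$ and velocities $v=(\mathbf v_j)$ of the $N$ particles obey

$$d\mathbf r_j=\mathbf v_j\,ds,\qquad d\mathbf v_j=(\mathbf F_j-\gamma\mathbf v_j)\,ds+\sqrt{2\gamma T}\,d\mathbf B_j,\tag{4}$$

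where the $\mathbf B_j$ are independent Brownian motions. The case $\gamma=0$ is the Newtonian dynamics of Ref. [5].

The initial state is canonical. We write $\langle\cdot\rangle$ for the full average, $\langle\cdot\rangle_v$ for the Maxwell average at fixed $x$, and $\|A\|_p=\langle|A|^p\rangle^{1/p}$. Matrices carry the Frobenius norm. A bar denotes the average over times $s\in[t,2t]$.

Let $\mathbf Y_s$ be the unwrapped displacement of particle 1. The target is the same as in Ref. [5], namely the propensity $S_s(x)=\langle|\mathbf Y_s|\rangle_{\rm IC}$, averaged over the isoconfigurational ensemble. Three quantities enter our bounds.

The first is the displacement scale

$$\ell=\max_{t\le s\le2t}\|\mathbf Y_s\|_4.\tag{5}$$

We call the particles *caged* if $\ell\le1$.

The second is static. Put $\kappa_j=1+\sum_k|\nabla^2U(\mathbf r_{jk})|$. Divide the box into equal cubes of side between 1 and 2, and let $X$ be the sum of $\kappa_j$ over one cube. We set $M=\max(\|\mathbf F_1\|_8,\|\kappa_1\|_8,\|X\|_5)$. These local averages are finite because the Boltzmann factor suppresses the core. In the results for the liquid, $c$ and $C$ denote positive constants that depend only on $T$, $\gamma$ and $M$. In particular, $N$ enters them only through $M$.

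The third is the *velocity memory* $\varepsilon_s$. Let $G(\mathbf Y_s)$ be any vector-valued function of the displacement. Let $Q(x,v)$ be any vector-valued function of the initial state that has degree at most two in $v$ and satisfies $\langle Q\rangle_v=0$. We define $\varepsilon_s$ as the smallest number such that, for all $G$ and $Q$,

$$|\langle G\cdot Q\rangle|\le\varepsilon_s\|G\|_4\,[Q],\qquad [Q]=\big\|\langle|Q|^2\rangle_v^{1/2}\big\|_4.\tag{6}$$

The Cauchy–Schwarz inequality gives $\varepsilon_s\le1$. Small $\varepsilon_s$ means that the displacement is nearly uncorrelated with linear and quadratic functions of the initial velocities.

## IV. Procedures of machine learning

The original model needs no retraining, because of the following property.

**Lemma.** *The average of $\mathbf W$ at fixed local data is zero.*

*Proof.* Since $\sum_j\mathbf F_j=0$, we can write $\mathbf W=\sum_j[(\chi_j-1)\mathbf F_j+T\nabla\chi_j]$, where only particles outside the ball of radius $R$ contribute. At fixed local data, these particles have density proportional to $e^{-E/T}$ on the exterior of the ball, with $E$ the potential energy. The $j$-th term multiplied by this density equals $T\nabla_j[(\chi_j-1)e^{-E/T}]$. Its integral vanishes because $\chi_j-1=0$ on the sphere. ∎

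Hence $\langle\psi\rangle=0$, and $\langle f\psi\rangle=0$ for every predictor of range $R$. The least-squares coefficient in Eq. (3) is $a=\langle S_s\psi\rangle/\langle\psi^2\rangle$, independently of $f$. It lowers the mean-square error by exactly

$$\delta_s=\langle S_s\psi\rangle^2/\langle\psi^2\rangle.\tag{7}$$

If the scale of $f$ is refitted as well, the Pearson coefficient with the propensity becomes

$$\rho_{\rm FELT}^2=\rho_f^2+\Delta_s,\qquad \Delta_s=\delta_s/\operatorname{Var}S_s.\tag{8}$$

These are equilibrium averages, corresponding to a large test set. Labels estimated from finitely many runs multiply both Pearson coefficients by the same factor.

For a predictor of unlimited range, the error drops by $\langle(S_s-f)\psi\rangle^2/\langle\psi^2\rangle$, so the optimally fitted layer is never harmful. It remains to show that the gain in Eq. (7) is not negligible.

## V. Results

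### A. Predicting particle propensity with the far field as a node feature

**Theorem 1.** *For every $\gamma\ge0$ and $t>0$,*

$$\overline{\langle S_s\psi\rangle}\ge\frac{2T^2}{\ell}(1-\eta),\qquad\langle\psi^2\rangle\le CR,\tag{9}$$

*where $\eta\le CR^{3/2}(1+\ell^2)(\bar\varepsilon+1/t)$. If $\eta\le1/2$, then*

$$\bar\delta\ge\frac{c}{\ell^2R},\qquad\bar\Delta\ge\frac{c}{\ell^4R}.\tag{10}$$

*These gains hold for every predictor of range $R$, even if a different one is used at each time.*

*Proof.* By time reversal, $(x_0,v_0,\mathbf Y_s)$ has the same distribution as $(x_s,-v_s,-\mathbf Y_s)$. Therefore $\langle S_s\psi\rangle=\langle|\mathbf Y_s|\psi(x_s)\rangle$, and Eq. (6) also holds with $Q$ evaluated at time $s$. In the rest of the proof, all variables are taken at time $s$.

We write $\hat{\mathbf Y}=\mathbf Y/|\mathbf Y|$. This is defined at almost all times, because a zero of $\mathbf Y$ with $\mathbf v_1\neq0$ is isolated.

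*Step 1: an exact sum rule.* Define the $3N$-component field $b$ by $\mathbf b_j=\chi_j\mathbf F_1$, and let $B$ be its Jacobian with respect to $x$. Every particle that acts on particle 1 has $\chi_j=1$. Translation invariance then gives $\sum_j\chi_j\nabla_j\cdot\mathbf F_1=0$, and consequently

$$\psi=b\cdot F+T\operatorname{tr}B.$$

Equation (4) gives

$$\frac{d}{ds}\langle|\mathbf Y|\,b\cdot v\rangle=\big\langle|\mathbf Y|(b\cdot F+v\cdot Bv-\gamma\,b\cdot v)\big\rangle+\big\langle(\hat{\mathbf Y}\cdot\mathbf v_1)(b\cdot v)\big\rangle.$$

Introduce $Q_1=v\cdot Bv-T\operatorname{tr}B$ and $\mathbf Q_2=\mathbf v_1(b\cdot v)-T\mathbf F_1$, both of which have zero Maxwell average. Rearranging yields

$$\langle S_s\psi\rangle=-T\langle\hat{\mathbf Y}\cdot\mathbf F_1\rangle+\Big(\frac d{ds}+\gamma\Big)\langle|\mathbf Y|\,b\cdot v\rangle-\langle|\mathbf Y|Q_1\rangle-\langle\hat{\mathbf Y}\cdot\mathbf Q_2\rangle.\tag{11}$$

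*Step 2: the terms containing velocities.* Put $\beta_0=\|b\|_4$ and $\beta_1=\|B\|_4$. Gaussian averaging gives

$$\langle(b\cdot v)^2\rangle_v=T|b|^2,\qquad\langle Q_1^2\rangle_v\le2T^2|B|^2,\qquad\langle|\mathbf Q_2|^2\rangle_v=T^2(3|b|^2+|\mathbf b_1|^2)\le4T^2|b|^2.$$

Average Eq. (11) over $[t,2t]$. The derivative leaves two endpoint values, each at most $\ell\sqrt T\beta_0$ in magnitude. Equation (6) bounds the other velocity terms. The last three terms of Eq. (11) therefore contribute at most

$$\frac{2\ell\sqrt T\beta_0}{t}+\bar\varepsilon\left(\gamma\ell\sqrt T\beta_0+\sqrt2\,\ell T\beta_1+2T\beta_0\right)\tag{12}$$

in magnitude.

*Step 3: the leading term.* Let $g(\mathbf y)=(|\mathbf y|^2+\theta^2)^{1/2}$ with $\theta>0$. Applying Eq. (4) to $\nabla g(\mathbf Y)\cdot\mathbf v_1$ gives

$$-\langle\nabla g\cdot\mathbf F_1\rangle=\langle\mathbf v_1\cdot\nabla^2g\,\mathbf v_1\rangle-\frac d{ds}\langle\nabla g\cdot\mathbf v_1\rangle-\gamma\frac d{ds}\langle g\rangle.$$

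With the projector $P=1-\hat{\mathbf Y}\hat{\mathbf Y}^{\mathsf T}$, we have $\nabla^2g\ge P/g\ge(2/\ell-g/\ell^2)P$. Average over time, use $|\nabla g|\le1$ at the endpoints, and let $\theta\to0$. The result is

$$-\overline{\langle\hat{\mathbf Y}\cdot\mathbf F_1\rangle}\ge\overline{\Big\langle\Big(\frac2\ell-\frac{|\mathbf Y|}{\ell^2}\Big)\mathbf v_1\cdot P\mathbf v_1\Big\rangle}-\frac{2\sqrt{3T}+\gamma\ell}{t}.$$

Now write $\mathbf v_1\mathbf v_1^{\mathsf T}=T\,1+Q_3$. The first part contributes at least $2T/\ell$, because $\operatorname{tr}P=2$ and $\langle|\mathbf Y|\rangle\le\ell$. For the second part, use Eq. (6) with $[Q_3]=\sqrt{12}\,T$ and $\|(2/\ell-|\mathbf Y|/\ell^2)P\|_4\le3\sqrt2/\ell$. Thus

$$-\overline{\langle\hat{\mathbf Y}\cdot\mathbf F_1\rangle}\ge\frac{2T}{\ell}-\frac{15T\bar\varepsilon}{\ell}-\frac{2\sqrt{3T}+\gamma\ell}{t}.\tag{13}$$

*Step 4: collecting the terms.* Equations (11)–(13) prove the first inequality in Eq. (9), with

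$$\eta=\bar\varepsilon\left[\frac{15}2+\frac{\ell\beta_0}{T}+\frac{\ell^2\beta_1}{\sqrt2\,T}+\frac{\gamma\ell^2\beta_0}{2T^{3/2}}\right]+\frac1t\left[\frac{\ell^2\beta_0}{T^{3/2}}+\frac{\sqrt3\,\ell}{\sqrt T}+\frac{\gamma\ell^2}{2T}\right].\tag{14}$$

Appendix A shows that $\beta_0,\beta_1\le CR^{3/2}$ and $\langle\psi^2\rangle\le CR$. Finally, Jensen's inequality gives $\bar\delta\ge\overline{\langle S_s\psi\rangle}^{\,2}/\langle\psi^2\rangle$, and $\operatorname{Var}S_s\le\ell^2$. This proves Eq. (10). ∎

The sign has a simple meaning. When the force on a particle and the force on its neighborhood point the same way, the particle starts farther from its cage center, and so it moves farther.

### B. Loss of memory of the initial velocities

For Newtonian dynamics, Theorem 1 guarantees a gain once $\bar\varepsilon$ and $1/t$ are small compared with $R^{-3/2}$. We have not proved that $\bar\varepsilon$ decays in that case. With any positive friction it does, however slowly the structure relaxes.

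**Theorem 2.** *Let $\gamma>0$ and $t_0=\min(1/\gamma,\gamma T/M^2)$. For $t\ge t_0$,*

$$\bar\varepsilon^{\,2}\le\frac{3}{\gamma t}\ln\frac{5\ell^2}{\gamma Tt_0^3}.\tag{15}$$

The proof is in Appendix B. Memory of the velocities forces the entropy of the displacement to grow, and a caged particle can gain only a limited amount of entropy. Inserting Eq. (15) into Theorem 1 gives our main result.

**Corollary.** *Let $\gamma>0$, and suppose that the particles are caged ($\ell\le1$) at a time $t\ge CR^3$. Then every predictor $f$ of range $R$ satisfies*

$$\overline{\rho^2_{\rm FELT}}\ge\overline{\rho_f^2}+\frac cR,\qquad\text{and hence}\qquad\overline{\rho_f^2}\le1-\frac cR.\tag{16}$$

The only dynamical hypothesis is the bound on the displacement. Under it, a GNN with $n$ cycles and a fixed edge length leaves a fraction at least of order $1/n$ of the variance unexplained. Edge targets, equivariance, additional width and additional data cannot remove this error.

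### C. Comparison with prediction accuracy of models using quenched structures

A quench is a nonlocal operation, so the Corollary does not cover models that use one. We compare with them in a harmonic glass, which describes a single basin at low temperature.

Let $u=(\mathbf u_j)$ be the displacement from the minimum, with $\sum_j\mathbf u_j=0$. The energy is $u\cdot Hu/2$, where $H\ge0$ vanishes only on uniform translations, and $F=-Hu$. On the plateau, meaning $s\to\infty$ with $\gamma>0$ and the center of mass fixed, the final configuration is an independent thermal sample. Therefore

$$S=\phi(\mathbf u_1),\qquad\phi(\mathbf u)=\langle|\mathbf u-\boldsymbol\xi|\rangle_{\boldsymbol\xi}.\tag{17}$$

Here $\boldsymbol\xi$ is a centered Gaussian vector whose covariance is the Debye–Waller tensor $D=T(H^+)_{11}$, with $H^+$ the pseudoinverse.

Let $\mathcal N$ be the set of particles within $R$ of particle 1 in the minimum. We enlarge the local data to include the *entire* inherent structure, together with $\mathbf u_j-\mathbf u_1$ for $j\in\mathcal N$.

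Define the stiffness tensor $K$ of the neighborhood by

$$\mathbf e\cdot K\mathbf e=\min\Big\{u\cdot Hu:\ \sum_j\mathbf u_j=0,\ \ \mathbf u_j=\mathbf e\text{ for }j\in\mathcal N\Big\}.\tag{18}$$

The minimizer has the form $\mathbf u_j=\chi_j\mathbf e$ with $3\times3$ matrices $\chi_j$. We use this elastic profile as the window, so that $\mathbf W=\sum_j\chi_j^{\mathsf T}\mathbf F_j$. The gradient term of Eq. (1) is absent because the weights are now fixed.

We assume $k_-R\le K\le k_+R$ with $k_\pm>0$, which is the scaling for a rigid sphere in a three-dimensional elastic solid. In this subsection, constants depend only on $k_\pm$ and $D/T$.

**Theorem 3.**

1. *The smallest mean-square error of a function of the enlarged local data lies between $cT/R$ and $CT/R$.*
2. *If $D$ is not a multiple of the identity, the lower bound $cT/R$ persists when the predictor is also given $|\mathbf u_1|$.*
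3. *FELT, Eq. (2), attains an error of at most $CT/R^2$. Moreover, $S=\phi(\mathbf m-K^{-1}\mathbf W)$ exactly, where $\mathbf m$ is a function of the enlarged local data.*

*Proof.* Rescale to $T=1$. Then $u$ is a standard Gaussian vector for the inner product defined by $H$. The local data determine $u$ up to the subspace $V$ of fields that are constant on $\mathcal N$. The projection of $u$ orthogonal to $V$ is thus a function of these data, and the projection onto $V$ is independent of them.

By the minimality in Eq. (18), $V$ is the orthogonal sum of the fields $\chi\mathbf e$ and the fields that vanish on $\mathcal N$. The latter do not move particle 1. Consequently,

$$\mathbf u_1=\mathbf m+\mathbf w,\qquad\mathbf w=K^{-1}\chi^{\mathsf T}Hu=-K^{-1}\mathbf W,\tag{19}$$

where $\mathbf m$ is local and $\mathbf w$ is an independent centered Gaussian vector with covariance $K^{-1}$. This proves the exact formula in part 3.

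The function $\phi$ is smooth, with $|\nabla\phi|\le1$ and a bounded Hessian. Expand $\phi(\mathbf m+\mathbf w)$ in Hermite polynomials of $\mathbf w$, and let $p_k$ be the mean square of the component of degree $k$. Then

$$\sum_kk\,p_k=\langle\nabla\phi\cdot K^{-1}\nabla\phi\rangle\le\frac CR,\qquad\sum_kk(k-1)p_k=\big\langle|K^{-1/2}\nabla^2\phi\,K^{-1/2}|^2\big\rangle\le\frac C{R^2}.$$

The component of degree zero is the best local predictor. The component of degree one is $\mathbf d\cdot\mathbf W$, with $\mathbf d=-K^{-1}\langle\nabla\phi\rangle_{\mathbf w}$. The two inequalities therefore give the upper bounds in parts 1 and 3.

For the lower bounds, take a smooth vector field $\mathbf q(\mathbf u_1)$ of polynomial growth and put $Z=\mathbf q\cdot K\mathbf w-\nabla\cdot\mathbf q$. Integration by parts in $\mathbf w$ gives

$$\langle SZ\rangle=\langle\mathbf q\cdot\nabla\phi\rangle,\qquad\langle Z^2\rangle=\langle\mathbf q\cdot K\mathbf q\rangle+\langle\operatorname{tr}[(\nabla\mathbf q)^2]\rangle\le CR.$$

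Whenever $\langle fZ\rangle=0$, the error of $f$ is at least $\langle SZ\rangle^2/\langle Z^2\rangle$. The numerator does not depend on $R$, because $\mathbf u_1$ is centered Gaussian with covariance $D$.

For part 1, choose $\mathbf q=\nabla\phi$. Every local $f$ is orthogonal to $Z$, and $\langle SZ\rangle=\langle|\nabla\phi|^2\rangle>0$.

For part 2, choose $\mathbf q=|\mathbf u_1|^2\nabla\phi-(\mathbf u_1\cdot\nabla\phi)\mathbf u_1$. This field is tangent to spheres, so $\langle fZ\rangle=0$ even if $f$ depends on $|\mathbf u_1|$. Here $\langle SZ\rangle=\langle|\mathbf u_1\times\nabla\phi|^2\rangle$, which vanishes only if $\phi$ is radial. Since $\nabla^4\phi$ equals $-8\pi$ times the density of $\boldsymbol\xi$, that would force $D$ to be a multiple of the identity. ∎

Part 1 covers the inputs of GlassMLP [8], of the equivariant GNN with inherent-structure energies [6], and of T-BOTAN [9]. Part 2 covers the cage-state regression [10], with the cage state identified with the minimum. In this limit FELT improves on all of these inputs by a power of $R$. Networks that receive the offsets of many particles are not covered, since they can in principle reconstruct the vector $\mathbf u_1$.

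On the plateau, the mean change of a pair distance is $-\hat{\mathbf r}_{1j}\cdot(\mathbf u_1-\mathbf u_j)$ to first order. This is a function of the enlarged local data, so it has no such error floor. The difference is consistent with the high accuracy that BOTAN achieves on edges at short times.

## VI. Conclusion

We have introduced a one-parameter layer that improves BOTAN, and every other predictor of range $R$, by at least $c/R$ in the squared Pearson coefficient of a deeply caged liquid. This gives a quantitative form to the suggestion of Ref. [5] that nonlocal elastic fluctuations limit prediction, and it shows that learning relative motion cannot remove the limit. In a harmonic glass the order $1/R$ is exact, and the single vector $\mathbf W$ carries all the missing information.

The guarantees do not establish a new score on the existing benchmark. Its box of 4096 particles does not satisfy $L>4R$ for a seven-cycle network, and we do not expect our conservative condition $t\ge CR^3$ to be met at $T=0.44$. The theorems concern large samples with long caging times, and the guaranteed gain may be numerically small. The Newtonian result depends on the decay of the velocity memory, and the comparison with quench-based models is proved only in the harmonic limit. Equation (7) holds without any condition on time or memory, so the actual gain can be measured from a single covariance.

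## Data availability statement

No data were generated or analyzed in this study.

## Appendix A: Static averages

Let $n_R$ be the sum of $\kappa_j$ over the particles within $2R$ of particle 1. Let $X_\alpha$ be the corresponding sum over cube $\alpha$, which is at least the number of particles in that cube. Averaging over the $N_{\rm A}$ choices of tagged particle gives

$$\langle n_R^4\rangle\le\frac1{N_{\rm A}}\sum_\alpha\Big\langle X_\alpha\Big(\sum_{\alpha'\sim\alpha}X_{\alpha'}\Big)^4\Big\rangle\le CR^{12}M^5.$$

The inner sum runs over the $O(R^3)$ cubes within $2R$ of cube $\alpha$. We used Hölder's inequality, translation invariance, and the fact that there are at most $2N_{\rm A}$ cubes. Hence $\|n_R\|_4\le CR^3$.

The blocks of $B$ are $\chi_j\nabla_k\mathbf F_1+(\delta_{jk}-\delta_{1k})\mathbf F_1\otimes\nabla\chi_j$, and $|\nabla_x\mathbf F_1|\le\sqrt2\,\kappa_1$. Therefore

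$$|b|\le n_R^{1/2}|\mathbf F_1|,\qquad|B|\le n_R^{1/2}\left(\sqrt2\,\kappa_1+2|\mathbf F_1|\right).$$

Hölder's inequality now gives $\beta_0,\beta_1\le CR^{3/2}$.

To evaluate $\langle\psi^2\rangle$, fix the local data as in the Lemma. Then $\psi=z\cdot F+T\operatorname{div}z$, where $\mathbf z_j=(\chi_j-1)\mathbf F_1$ and the divergence acts on the exterior particles. Two integrations by parts, with no boundary terms, give

$$\langle\psi^2\rangle=T\langle z\cdot(\nabla^2E)z\rangle+T^2\langle\operatorname{tr}[(\nabla z)^2]\rangle.$$

Explicitly,

$$\langle\psi^2\rangle=T\Big\langle\sum_{j<k}(\chi_j-\chi_k)^2\,\mathbf F_1\cdot\nabla^2U(\mathbf r_{jk})\mathbf F_1\Big\rangle+T^2\Big\langle\sum_j(\mathbf F_1\cdot\nabla\chi_j)^2\Big\rangle.$$

An interacting pair has $|\chi_j-\chi_k|\le5/R$, and it contributes only if one member lies within $2R$ of particle 1. Thus

$$\langle\psi^2\rangle\le(25T+4T^2)R^{-2}\langle|\mathbf F_1|^2n_R\rangle\le CR.$$

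## Appendix B: Entropy bound on the velocity memory

Let $p_s(\mathbf y|x,v)$ be the density of $\mathbf Y_s$ given the state at time $s$. Define

$$\mathcal H_s=-\langle\ln p_s\rangle,\qquad I_s=\langle|\nabla_v\ln p_s|^2\rangle.$$

By time reversal, $\mathcal H_s$ is also the entropy of $\mathbf Y_s$ given the initial state.

The process $(x,v,\mathbf Y)$ leaves invariant the product of the canonical measure and $d\mathbf y$, and $p_s$ is its density with respect to this measure. The streaming terms of its Kramers equation conserve entropy. The thermostat term, $\gamma(T\nabla_v^2-v\cdot\nabla_v)p_s$, gives the usual H-theorem [20]:

$$\frac{d\mathcal H_s}{ds}=\gamma TI_s.\tag{B1}$$

*Memory is bounded by $I_s$.* Each component of $Q$ in Eq. (6) has the form $Q_a=k_a\cdot v+v\cdot A_av-T\operatorname{tr}A_a$, where $k_a$ and the symmetric matrix $A_a$ depend on $x$. With $\zeta_a=k_a+A_av$, this reads $Q_a=v\cdot\zeta_a-T\nabla_v\cdot\zeta_a$. Evaluating $Q$ at time $s$ and integrating by parts in $v$ gives

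$$|\langle G\cdot Q\rangle|=T\Big|\Big\langle\sum_aG_a\,\zeta_a\cdot\nabla_v\ln p_s\Big\rangle\Big|\le T\|G\|_4\|\zeta\|_4\,I_s^{1/2}.$$

At fixed $x$, the vector $\zeta$ is Gaussian, so $\langle|\zeta|^4\rangle_v\le3\langle|\zeta|^2\rangle_v^2$. Moreover,

$$T\langle|\zeta|^2\rangle_v=\sum_a\left(T|k_a|^2+T^2|A_a|^2\right)\le\langle|Q|^2\rangle_v.$$

Hence $\varepsilon_s^2\le\sqrt3\,TI_s$. Combining this with Eq. (B1) and the monotonicity of $\mathcal H_s$ yields

$$\bar\varepsilon^{\,2}\le\frac{\sqrt3}{\gamma t}\left(\mathcal H_{2t}-\mathcal H_{t_0}\right).\tag{B2}$$

*Upper bound on the entropy.* Conditioning lowers entropy, and a Gaussian maximizes entropy at a given second moment. Therefore $\mathcal H_{2t}\le\frac32\ln(2\pi e\ell^2/3)$.

*Lower bound on the entropy.* Fix the initial state, and compare particle 1 with a force-free Langevin particle that has the same initial velocity. By Girsanov's formula [21], the relative entropy of their path distributions up to time $t_0$ is at most $\int_0^{t_0}\langle|\mathbf F_1|^2\rangle\,ds/(4\gamma T)$ on average. This is at most $1/4$ by the choice of $t_0$, and the same bound holds for the distributions of the final displacements.

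The free displacement is Gaussian. Since $\gamma t_0\le1$, its variance per component satisfies

$$\sigma_0^2=\frac{2T}{\gamma}\int_0^{t_0}(1-e^{-\gamma s})^2\,ds\ge\frac{\gamma Tt_0^3}{4}.$$

Its density is at most $(2\pi\sigma_0^2)^{-3/2}$, so $\mathcal H_{t_0}\ge\frac32\ln(2\pi\sigma_0^2)-\frac14$. Consequently,

$$\mathcal H_{2t}-\mathcal H_{t_0}\le\frac32\ln\frac{4e^{7/6}\ell^2}{3\gamma Tt_0^3}\le\frac32\ln\frac{5\ell^2}{\gamma Tt_0^3}.$$

Inserting this into Eq. (B2), with $3\sqrt3/2<3$, proves Theorem 2. ∎

## References

1. L. Berthier and G. Biroli, Rev. Mod. Phys. **83**, 587 (2011).
2. A. Widmer-Cooper, P. Harrowell, and H. Fynewever, Phys. Rev. Lett. **93**, 135701 (2004).
3. V. Bapst *et al.*, Nat. Phys. **16**, 448 (2020).
4. E. Boattini, F. Smallenburg, and L. Filion, Phys. Rev. Lett. **127**, 088007 (2021).
5. H. Shiba, M. Hanai, T. Suzumura, and T. Shimokawabe, arXiv:2206.14024.
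6. F. S. Pezzicoli, G. Charpiat, and F. P. Landes, arXiv:2211.03226.
7. X. Jiang, Z. Tian, and K. Li, arXiv:2211.12832.
8. G. Jung, G. Biroli, and L. Berthier, arXiv:2210.16623.
9. H. Bessho, T. Kawasaki, and H. Shiba, arXiv:2603.13820.
10. R. M. Alkemade, F. Smallenburg, and L. Filion, J. Chem. Phys. **158**, 134512 (2023).
11. G. Jung *et al.*, "Roadmap on machine learning glassy dynamics," arXiv:2311.14752.
12. N. D. Mermin, Phys. Rev. **176**, 250 (1968).
13. G. Szamel and E. Flenner, arXiv:1105.3578.
14. E. Flenner and G. Szamel, arXiv:1405.0442.
15. R. Assaraf and M. Caffarel, Phys. Rev. Lett. **83**, 4682 (1999).
16. A. Kosmala, J. Gasteiger, N. Gao, and S. Günnemann, Proc. Mach. Learn. Res. **202**, 17544 (2023).
17. Y. Khoo, B. Li, Y. Wang, and S. Yang, arXiv:2611.18448.
18. N. Ravi, arXiv:2612.00581.
19. W. Kob and H. C. Andersen, Phys. Rev. E **51**, 4626 (1995).
20. C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).
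21. H. Föllmer, "An entropy approach to the time reversal of diffusion processes," Lect. Notes Control Inf. Sci. **69**, 156 (1985).
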